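\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Qt}{\widetilde{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{Weak stability of renormalized solutions of quasilinear parabolic equations with measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a bounded cylinder $Q=\Omega\times(0,T)\subset\R^{N+1}$ we consider Leray--Lions problems modelled on
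\[
u_t-\Delta_pu=\mu\ \text{ in }Q,\qquad u=0\ \text{ on }\partial\Omega\times(0,T),\qquad u(0)=u_0,
\]
with $\mu$ a bounded signed measure and $u_0\in L^1(\Omega)$. We prove that renormalized solutions are \emph{stable under narrow convergence of the measures}, with no condition on their signs or decompositions, for every $p>2N/(N+1)$. The stability theorem of Bidaut-V\'eron and Nguyen required $p>2-1/(N+1)$ and the convergence of each term of a decomposition of the data.

Our range of $p$ is optimal. Moreover, the extraction of a subsequence cannot be avoided: for $N\ge2$ and every $p$ in this range, we construct a strictly monotone operator for which \emph{renormalized solutions are not unique}.
\end{abstract}

\section{Introduction}

Throughout the paper $\Omega\subset\R^N$ is a bounded domain, $Q=\Omega\times(0,T)$, and $\M_b(Q)$ is the space of signed Radon measures of finite variation on $Q$. Given $\mu\in\M_b(Q)$ and $u_0\in L^1(\Omega)$, we study
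\begin{equation}\label{P}
\left\{\begin{array}{ll}
u_t-\dv(A(x,t,\nabla u))=\mu&\text{in }Q,\\
u=0&\text{on }\partial\Omega\times(0,T),\\
u(0)=u_0&\text{in }\Omega.
\end{array}\right.
\end{equation}
The Carath\'eodory field $A$ is always subject to the Leray--Lions conditions
\begin{gather}
A(x,t,\xi)\cdot\xi\ge c_1|\xi|^p,\qquad |A(x,t,\xi)|\le a(x,t)+c_2|\xi|^{p-1},\label{A1}\\
(A(x,t,\xi)-A(x,t,\zeta))\cdot(\xi-\zeta)>0\quad\text{for }\xi\ne\zeta,\label{A2}
\end{gather}
with $p>1$, $c_1,c_2>0$ and $a\in L^{p'}(Q)$.

\medskip
We begin with what is known for the stationary equation. Distributional solutions go back to \cite{BG}. Dal Maso, Murat, Orsina and Prignet \cite{DMOP} defined renormalized solutions for general measures. They proved stability when the regular part and the two singular parts of the data converge separately; another proof is in \cite{Ma}. For \emph{nonnegative} measures, potential theory gives more. The operator is weakly continuous on superharmonic functions \cite{TW}, and these functions are locally renormalized solutions, by a theorem of Kilpel\"ainen, Kuusi and Tuhola-Kujanp\"a\"a \cite{KKT}.

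\medskip
We turn to problem (\ref{P}). Variational solutions are treated in \cite{Li}, distributional solutions in \cite{BG,BDGO}, and renormalized solutions with integrable data in \cite{BM}. Set $X=L^p(0,T;W_0^{1,p}(\Omega)\cap L^2(\Omega))$. Droniou, Porretta and Prignet \cite{DPP} studied the parabolic capacity attached to the norm $\|z\|_X+\|z_t\|_{X'}$. A measure is \emph{diffuse} if it vanishes on the sets of zero capacity, and \emph{singular} if it is carried by such a set. Each $\mu\in\M_b(Q)$ splits uniquely as
\[
\mu=\mu_0+\mu_s=\mu_0+\mu_s^+-\mu_s^-,
\]
with $\mu_0$ diffuse and $\mu_s$ singular. By \cite[Theorem 2.28]{DPP}, $\mu_0$ has a \emph{decomposition} $(f,g,h)$:
\begin{equation}\label{dec}
\mu_0=f-\dv g+h_t,\qquad f\in L^1(Q),\quad g\in(L^{p'}(Q))^N,\quad h\in X.
\end{equation}
This means that $\int_Q\varphi\,d\mu_0=\int_Q(f\varphi+g\cdot\nabla\varphi-h\varphi_t)$ for all $\varphi\in C_c^\infty(\Omega\times[0,T))$. All decompositions below are understood with these test functions. Klimsiak and Rozkosz \cite{KR} proved the converse for every $p>1$:
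\begin{equation}\label{KR}
\text{\emph{a bounded measure which has the form (\ref{dec}) in $\mathcal D'(Q)$ is diffuse.}}
\end{equation}

For general $\mu$ and $p>p_1=2-1/(N+1)$, Petitta \cite{Pe} constructed a renormalized solution relative to a decomposition of $\mu_0$. In the same range, Bidaut-V\'eron and Nguyen \cite[Theorem 2.1]{BN}, \cite[Theorem 1.1]{BN2} proved stability for data
\begin{equation}\label{mun}
\mu_n=f_n-\dv g_n+(h_n)_t+\rho_n-\eta_n\in\M_b(Q),\qquad\rho_n,\eta_n\in\M_b^+(Q),
\end{equation}
such that
\begin{equation}\label{conv}
\begin{gathered}
f_n\rightharpoonup f\text{ in }L^1(Q),\qquad g_n\to g\text{ in }(L^{p'}(Q))^N,\qquad h_n\to h\text{ in }X,\\
\rho_n\to\mu_s^+\text{ and }\eta_n\to\mu_s^-\text{ narrowly},\qquad u_{0,n}\to u_0\text{ in }L^1(\Omega).
\end{gathered}
\end{equation}
Here narrow convergence is convergence against bounded continuous functions on $Q$. They also assume that $|\mu_n|(Q)$ is bounded, and that the diffuse parts of $\rho_n,\eta_n$ are bounded in $L^1(Q)+X'$. To our knowledge this is the most general stability theorem available for (\ref{P}).

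A formulation based on the equations satisfied by the truncations of $u$ was developed in \cite{PPP} for diffuse data, and in \cite{PP} for nonnegative data approximated by convolution. When the data converge only weakly, the compactness results of \cite{BDGO} identify the limit as a distributional solution. Uniqueness of renormalized solutions under (\ref{A1}), (\ref{A2}) is recorded as open in \cite{BN,BN2}.

\section{Main results}

Except in Theorem \ref{none}, we assume
\begin{equation}\label{range}
p>\frac{2N}{N+1}.
\end{equation}
Then $X=L^p(0,T;W^{1,p}_0(\Omega))$. As in \cite{BN}, renormalized solutions are called R-solutions; see Definition \ref{def}. Let $\Omega_\delta=\{x\in\Omega:d(x,\partial\Omega)<\delta\}$. Our main theorem dispenses with (\ref{mun}) and (\ref{conv}).

\begin{theorem}\label{main}
Assume (\ref{A1}), (\ref{A2}), (\ref{range}). Let $\mu_n,\mu\in\M_b(Q)$ and $u_{0,n},u_0\in L^1(\Omega)$, with $|\mu_n|(Q)+\|u_{0,n}\|_{1}$ bounded and
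\begin{equation}\label{weak}
\int_Q\varphi\,d\mu_n+\int_\Omega\varphi(0)u_{0,n}\longrightarrow\int_Q\varphi\,d\mu+\int_\Omega\varphi(0)u_0\qquad\forall\varphi\in C_c^\infty(\Omega\times[0,T)).
\end{equation}
Suppose that one of the following holds:

\smallskip
(a) $\displaystyle\lim_{\delta\to0}\sup_n\Big(|\mu_n|(\Omega_\delta\times(0,T))+\int_{\Omega_\delta}|u_{0,n}|\Big)=0$;

(b) for some $\theta>0$, $|B_r(x)\setminus\Omega|\ge\theta r^N$ for all $x\in\partial\Omega$ and $r>0$.

\smallskip\noindent
Let $u_n$ be any R-solution with data $(\mu_n,u_{0,n})$. Then, along a subsequence, $u_n\to u$ and $\nabla u_n\to\nabla u$ a.e.\ in $Q$, and $u_n\to u$ and $A(x,t,\nabla u_n)\to A(x,t,\nabla u)$ in $L^1$. The limit $u$ is an R-solution of (\ref{P}) relative to every decomposition of $\mu_0$.
\end{theorem}

Condition (b) holds in Lipschitz domains. Conditions (a) and (b) cannot both be dropped (Remark \ref{rems}). A narrowly convergent sequence of signed measures is bounded and uniformly tight \cite[Theorem 8.6.2]{Bo}. Thus case (a) gives the following.

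\begin{corollary}\label{cor}
In any bounded domain, the conclusion of Theorem \ref{main} holds whenever $\mu_n\to\mu$ narrowly and $u_{0,n}\rightharpoonup u_0$ in $L^1(\Omega)$.
\end{corollary}

Variational solutions with smooth data are R-solutions. Hence R-solutions exist in the whole range (\ref{range}), and every solution obtained as a limit of such approximations is renormalized. Taking a constant sequence, we also see that the notion of R-solution does not depend on the decomposition.

Under weak convergence the truncations need not converge strongly (Remark \ref{rems}). They do under (\ref{conv}), and the additional bounds required in \cite{BN,BN2} are unnecessary.

\begin{theorem}\label{strong}
Assume (\ref{A1}), (\ref{A2}), (\ref{range}), (\ref{dec}), (\ref{mun}) and (\ref{conv}), and let $u_n$ be any R-solution with data $(\mu_n,u_{0,n})$. Then the conclusion of Theorem \ref{main} holds, and along the subsequence $T_k(u_n-h_n)\to T_k(u-h)$ strongly in $X$ for every $k>0$.
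\end{theorem}

This contains \cite[Theorem 1.1]{BN2}. (The preprint \cite{BN} also lists the strong convergence of $T_k(u_n)$. That assertion was not retained in \cite{BN2}, and we do not address it.) The next two results show that neither (\ref{range}) nor the passage to a subsequence can be removed.

\begin{theorem}\label{none}
Let $1<p\le2N/(N+1)$ and let $A$ satisfy (\ref{A1}). If $\mu$ is a Dirac mass in $Q$, then (\ref{P}) has no R-solution. Consequently Theorems \ref{main} and \ref{strong} fail for these $p$.
\end{theorem}

\begin{theorem}\label{two}
Let $N\ge2$, $p>2N/(N+1)$, $\Omega=B_1$ and $t_0\in(0,T)$. There exist $f\in L^\infty(Q)$ and a field $A$, satisfying (\ref{A1}) with $a=0$ and (\ref{A2}), such that (\ref{P}) has two distinct R-solutions for $\mu=f+\delta_{(0,t_0)}$ and $u_0=0$. If $p>2$, one can require in addition that
\begin{equation}\label{sm}
\begin{gathered}
(A(x,t,\xi)-A(x,t,\zeta))\cdot(\xi-\zeta)\ge c|\xi-\zeta|^p,\\
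|A(x,t,\xi)-A(x,t,\zeta)|\le C(|\xi|+|\zeta|)^{p-2}|\xi-\zeta|.
\end{gathered}
\end{equation}
\end{theorem}

Thus uniqueness fails in the class (\ref{A1}), (\ref{A2}). We do not decide whether it holds for the $p$-Laplacian itself.

Section \ref{S3} gives estimates which do not depend on the decomposition used to define a solution. Section \ref{S4} contains the main tool: two nonnegative supersolutions fed by the same measure cannot have disjoint positivity sets. Theorems \ref{main} and \ref{strong} are proved in Section \ref{S5}, and Theorems \ref{none} and \ref{two} in Section \ref{S6}.

\section{Renormalized solutions of problem (\ref{P})}\label{S3}

\subsection{Notations and definition}

We write $A(\xi)$ for $A(x,t,\xi)$, and $\|\gamma\|$ for the total variation of a measure. Functions and measures on $Q$ are extended by zero. We set
\[
\Qt=\Omega\times(-\infty,T),\qquad\Pi=\R^N\times(-\infty,T),
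\]
and for $y\in L^1(\Omega)$ we denote by $y\,\delta_0$ the measure $y\,dx\otimes\delta_{t=0}$. A \emph{time cut-off} is a smooth nonincreasing function $\chi(t)$, equal to $1$ for $t\le0$ and to $0$ near $T$. It is a legitimate test function for distributions on $\Pi$ supported in $\ov\Omega\times[0,T)$.

Let $\B$ be the space of Lipschitz functions $b$ on $\R$ whose derivative has compact support. Let $\B^\uparrow$ be the set of nondecreasing $b\in\B$ with $b(0)=0$. We put $\ov b(r)=\int_0^rb$ and
\[
T_k(r)=\max(-k,\min(r,k)),\qquad H_j(r)=\min(1,(j+1-|r|)^+),\qquad b_m=\frac{T_{2m}-T_m}{m}.
\]
If $T_k(v)\in X$ for all $k$, the gradient $\nabla v$ is defined by $\nabla T_k(v)=\one_{\{|v|<k\}}\nabla v$. It vanishes a.e.\ on each level set of $v$.

\begin{definition}[\cite{Pe,BN}]\label{def}
A function $u$ is an \textbf{R-solution} of (\ref{P}) if, for some decomposition $(f,g,h)$ of $\mu_0$, the function $v=u-h$ belongs to $L^\infty(0,T;L^1(\Omega))$, $T_k(v)\in X$ for all $k>0$, and the following holds with $\nabla u=\nabla v+\nabla h$.

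(i) For every compactly supported $b\in\B$, and every $\varphi\in X\cap L^\infty(Q)$ with $\varphi_t\in X'+L^1(Q)$ and $\varphi(T)=0$,
\[
-\int_\Omega\ov b(u_0)\varphi(0)-\int_Q\varphi_t\,\ov b(v)+\int_Q(A(\nabla u)-g)\cdot\nabla(b(v)\varphi)=\int_Qfb(v)\varphi.
\]

(ii) For every $\phi\in C(\ov Q)$,
\[
\lim_{m\to\infty}\frac1m\int_{\{m\le\pm v<2m\}}\phi\,A(\nabla u)\cdot\nabla v=\int_Q\phi\,d\mu_s^\pm.
\]
\end{definition}

In \cite{Pe,BN} one also asks that $v\in L^s(0,T;W_0^{1,s}(\Omega))$ for $1\le s<p-N/(N+1)$. This follows from (\ref{marc}) below.

\subsection{A chain rule}

Let $v\in L^1(Q)$ and $\sigma\in(L^1(Q))^N$, with $T_k(v)\in X$ and $\sigma\one_{\{|v|\le k\}}\in L^{p'}$ for all $k$. For $b\in\B$ we define the distribution
\begin{equation}\label{K}
\K[b]=\K_{v,\sigma}[b]=(\ov b(v))_t-\dv(b(v)\sigma)+\sigma\cdot\nabla b(v).
\end{equation}
It is linear in $b$, and it passes to the limit when $b$ is approximated by mollification. The following lemma is proved in the Appendix.

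\begin{lemma}\label{chain}
Let $w\in X$, $G\in(L^{p'}(Q))^N$, $f\in L^1(Q)$, $y\in L^1(\Omega)$ and $\gamma\in\M_b(\Omega\times[0,T))$ satisfy $w_t-\dv G=f+y\,\delta_0+\gamma$ in $\mathcal D'(\Qt)$. Then for every $b\in\B$,
\[
(\inf b)\gamma^+-(\sup b)\gamma^-\le\K_{w,G}[b]-b(w)f-\ov b(y)\delta_0\le(\sup b)\gamma^+-(\inf b)\gamma^-
\]
in $\mathcal D'(\Qt)$. If $b(0)=0$, the same holds in $\mathcal D'(\Pi)$.
\end{lemma}

With $\sigma=A(\nabla u)-g$, condition (i) is equivalent to
\begin{equation}\label{ren}
\K_{v,\sigma}[b]=b(v)f+\ov b(u_0)\delta_0\quad\text{in }\mathcal D'(\Qt),\quad\text{for all compactly supported }b\in\B.
\end{equation}
Indeed, (\ref{ren}) is (i) for smooth $\varphi$. A function of $X$ with time derivative in $X'+L^1(Q)$ lies in $C([0,T];L^1(\Omega))$ \cite{Po}. To recover a general $\varphi$, apply the lemma to the two bounded functions $\ov b(v)\pm\varphi$, with $\gamma=0$ and the nonlinearity $T_k$, $k$ large. Then subtract the results and test with time cut-offs $\chi\uparrow1$.

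\subsection{First properties}

If $\sigma=A(\nabla v+\nabla h)-g$, Young's inequality gives
\begin{equation}\label{coer}
\sigma\cdot\nabla v\ge c\,(|\nabla v|^p+|\sigma|^{p'})-F,\qquad 0\le F\in L^1(Q),
\end{equation}
where $F=C(|a|^{p'}+|g|^{p'}+|\nabla h|^p)$ and $c,C>0$ depend only on $p,c_1,c_2$.

We recall the estimates of \cite{BG,BDGO}, which are valid for every $p>1$. Suppose that
\begin{equation}\label{bounds}
\|v\|_{L^\infty(0,T;L^1(\Omega))}\le C,\qquad\int_{\{|v|\le k\}}(|\nabla v|^p+|\sigma|^{p'})\le Ck\quad\forall k\ge1.
\end{equation}
Then, with another constant, for $k\ge1$,
\begin{equation}\label{marc}
\meas\{|v|>k\}\le Ck^{-p_c},\quad\meas\{|\nabla v|>k\}\le Ck^{-m_c},\quad\meas\{|\sigma|>k\}\le Ck^{-q_c},
\end{equation}
where
\[
p_c=p-1+\frac pN,\qquad m_c=p-\frac N{N+1},\qquad q_c=1+\frac1{(N+1)(p-1)}.
\]
The first bound follows from the inequality $\int_\Omega|w|^{p(N+1)/N}\le C\|w\|_1^{p/N}\|\nabla w\|_p^p$, applied to $T_k(v)(t)$. The other two follow by splitting according to $|v|\le l$ or $|v|>l$, and optimizing in $l$. Note that (\ref{range}) means $p_c>1$.

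An R-solution satisfies (\ref{bounds}): sum (ii), with $\phi=1$, over dyadic $m$. Under (\ref{bounds}) we have $m^{-1}\int_{\{|v|<2m\}}|g||\nabla v|\to0$, so that (ii) is equivalent to
\begin{equation}\label{Em}
E_m^\pm:=\frac1m\one_{\{m<\pm v<2m\}}\,\sigma\cdot\nabla v\longrightarrow\mu_s^\pm\quad\text{weakly-* in }C(\ov Q)'.
\end{equation}
By (\ref{coer}), the negative parts of $E_m^\pm$ tend to $0$ in $L^1(Q)$. Taking $b=1-|b_m|$ in (\ref{ren}) and letting $m\to\infty$, we obtain, for every $p>1$,
\begin{equation}\label{dist}
v_t-\dv\sigma=f+u_0\delta_0+\mu_s\quad\text{in }\mathcal D'(\Qt).
\end{equation}

The next result allows us to forget the decomposition with which $u$ was defined.

\begin{proposition}\label{entropy}
Let $u$ be an R-solution of (\ref{P}). Suppose that $\mu=\tilde f-\dv\tilde g+\tilde h_t+\gamma$, with $\tilde f\in L^1(Q)$, $\tilde g\in(L^{p'}(Q))^N$, $\tilde h\in X$ and $\gamma\in\M_b(Q)$. Set $\tilde v=u-\tilde h$ and $\tilde\sigma=A(\nabla u)-\tilde g$. Then $T_k(\tilde v)\in X$ for all $k$, $\nabla\tilde v=\nabla u-\nabla\tilde h$, and
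\begin{align}
\tilde v_t-\dv\tilde\sigma&=\tilde f+u_0\delta_0+\gamma&&\text{in }\mathcal D'(\Qt),\label{e1}\\
\K_{\tilde v,\tilde\sigma}[b]&\le b(\tilde v)\tilde f+\ov b(u_0)\delta_0+\|b\|_\infty|\gamma|&&\text{in }\mathcal D'(\Pi),\quad\forall b\in\B^\uparrow.\label{e2}
\end{align}
\end{proposition}

\begin{proof}
Let $(f,g,h)$, $v$ and $\sigma$ be attached to $u$ as above. Equation (\ref{e1}) follows from (\ref{dist}). Put $\hat h=h-\tilde h$, $\hat g=g-\tilde g$, $\xi=\nabla v+\nabla\hat h$, and for $j\in\mathbb N$,
\[
w_j=\ov{H_j}(v)+\hat h\in X,\qquad G_j=H_j(v)\sigma+\hat g\in(L^{p'}(Q))^N.
\]
By (\ref{ren}), $(w_j)_t-\dv G_j=\tilde f+u_0\delta_0+\gamma_j$, where
\[
\gamma_j=(\gamma-\mu_s)-\sigma\cdot\nabla H_j(v)+(H_j(v)-1)f+(\ov{H_j}(u_0)-u_0)\delta_0.
\]
For $b\in\B^\uparrow\cap C^1$, Lemma \ref{chain} gives
\[
\K_{w_j,G_j}[b]\le b(w_j)\tilde f+\ov b(u_0)\delta_0+\|b\|_\infty|\gamma_j|.
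\]
We test with $0\le\varphi\in C_c^\infty(\Pi)$, average over $m\le j<2m$, and let $m\to\infty$.

The average of $|\sigma\cdot\nabla H_j(v)|$ is $|E_m^+|+|E_m^-|$, which tends to $|\mu_s|$. By (\ref{KR}) the measure $\gamma-\mu_s$ is diffuse, so $|\gamma-\mu_s|+|\mu_s|=|\gamma|$. Hence the upper limit of the right-hand side is at most the right-hand side of (\ref{e2}).

On the left, $\ov b(w_j)\to\ov b(\tilde v)$ and $b(w_j)G_j\to b(\tilde v)\tilde\sigma$ in $L^1$. For the remaining term, note that $w_j=\tilde v$ and $G_j\cdot\nabla w_j=\tilde\sigma\cdot\xi$ on $\{|v|\le j\}$. As in (\ref{coer}), $\tilde\sigma\cdot\xi\ge c|\xi|^p-\tilde F$ with $0\le\tilde F\in L^1(Q)$. Expanding $G_j\cdot\nabla w_j$ on $\{|v|>j\}$, we get
\begin{gather*}
G_j\cdot\nabla b(w_j)\ge\one_{\{|v|\le m\}}b'(\tilde v)\,\tilde\sigma\cdot\xi-\|b'\|_\infty r_{j},\\
r_{j}=\one_{\{|v|>m\}}(F+\tilde F+|\hat g||\nabla\hat h|)+\one_{\{j<|v|<j+1\}}(|\sigma||\nabla\hat h|+|\hat g||\nabla v|).
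\end{gather*}
By (\ref{bounds}) and H\"older's inequality, the average of $\|r_j\|_1$ is at most $o(1)+Cm^{-1}(m^{1/p'}+m^{1/p})$. By monotone convergence, (\ref{e2}) holds with $b'(\tilde v)\xi$ in place of $\nabla b(\tilde v)$.

Choosing $b'=1$ on $[-k,k]$ and time cut-offs $\chi\uparrow1$, we deduce that $\xi\one_{\{|\tilde v|\le k\}}\in L^p$. Now
\[
|\nabla T_k(w_j)|\le|\xi|\one_{\{|\tilde v|\le k\}}+|\nabla\hat h|+|\nabla v|\one_{\{j<|v|<j+1\}},
\]
so by (\ref{bounds}) a subsequence of $T_k(w_j)$ is bounded in $X$. At almost every point, $w_j=\tilde v$ and $\nabla w_j=\xi$ for large $j$. Hence $T_k(\tilde v)\in X$ and $\nabla\tilde v=\xi$. Finally, (\ref{e2}) extends to all of $\B^\uparrow$ by approximation.
\end{proof}

Following an idea of \cite{PPP}, we keep track of the measures generated by the truncations.

\begin{definition}
A pair $(v,\sigma)\in L^1(Q)\times(L^1(Q))^N$ is \textbf{admissible} if $T_k(v)\in X$ for all $k$, if (\ref{coer}) holds for some $c>0$ and $F$, and if the distributions
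\[
\Gamma_j=(\ov{H_j}(v))_t-\dv(H_j(v)\sigma)\in\mathcal D'(\Qt)
\]
are measures such that
\begin{equation}\label{adm}
\sup_{j\in\mathbb N}\Big(\|\Gamma_j\|+\int_{\{j\le|v|<j+1\}}(|\nabla v|^p+|\sigma|^{p'})\Big)<\infty.
\end{equation}
\end{definition}

We use the Aubin--Simon lemma \cite{Si} in the following local form, which is seen by mollifying in $x$. Suppose that $w_n,\nabla w_n$ are bounded in $L^p_{loc}$, and that $(w_n)_t-\dv G_n$ is a locally bounded sequence of measures with $G_n$ bounded in $L^1_{loc}$. Then $\{w_n\}$ is relatively compact in $L^1_{loc}$.

\begin{proposition}\label{compact}
Let $u_n$ be R-solutions with data $u_{0,n}$ and $\mu_n=f_n-\dv g_n+(h_n)_t+\gamma_n$, where $f_n\in L^1(Q)$, $\gamma_n\in\M_b(Q)$, $g_n\to g$ in $(L^{p'}(Q))^N$ and $h_n\to h$ in $X$. Assume that the measures
\[
\Lambda_n=|f_n|+|u_{0,n}|\delta_0+|\gamma_n|
\]
have bounded mass. Set $v_n=u_n-h_n$ and $\sigma_n=A(\nabla u_n)-g_n$. Then, along a subsequence, $(v_n,\nabla v_n,\sigma_n)\to(v,\nabla v,\sigma)$ a.e.\ and $(v_n,\sigma_n)\to(v,\sigma)$ in $L^1$. Here $\sigma=A(\nabla v+\nabla h)-g$, and the pair $(v,\sigma)$ is admissible and satisfies (\ref{bounds}).
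\end{proposition}

\begin{proof}
\emph{Step 1. Estimates.} The pairs $(v_n,\sigma_n)$ satisfy (\ref{coer}) with a fixed $c$ and with $F_n\to F$ in $L^1(Q)$. By (\ref{e2}), $\K_{v_n,\sigma_n}[b]\le\|b\|_\infty\Lambda_n$ for $b\in\B^\uparrow$. Take $b=T_{j+1}-T_j$, $j\ge0$, and test with time cut-offs. This bounds $v_n$ in $L^\infty(0,T;L^1(\Omega))$. It also bounds the integrals in (\ref{adm}) uniformly in $j$ and $n$, since (\ref{coer}) implies $|\sigma_n|^{p'}\le C(|\nabla v_n|^p+F_n)$.

Let $b_+=\max(b,0)$, $b_-=\min(b,0)$ and $P_\pm=(\ov{b_\pm}(v_n))_t-\dv(b_\pm(v_n)\sigma_n)$. Then $\Lambda_n+F_n-P_\pm$ is a nonnegative measure on $\Pi$. Since $\langle P_\pm,\chi\rangle\ge0$ for every time cut-off, its mass is at most $\|\Lambda_n\|+\|F_n\|_1$. As $H_j=1-b_++b_-$, equation (\ref{e1}) shows that $(v_n,\sigma_n)$ satisfies (\ref{adm}) uniformly in $n$.

By the Aubin--Simon lemma applied to $\ov{H_j}(v_n)$, a subsequence of $v_n$ converges a.e.\ to some $v$, and $T_k(v_n)\rightharpoonup T_k(v)$ in $X$. We may assume that $g_n$, $h_n$ and $\nabla h_n$ also converge a.e.

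\emph{Step 2. Gradients.} We adapt the argument of \cite{BDGO}. Fix $k\in\mathbb N$ and set
\[
w_n=\ov{H_k}(v_n),\quad w=\ov{H_k}(v),\quad G_n=H_k(v_n)\sigma_n,\quad\xi=\nabla T_{k+1}(v)+\nabla h.
\]
We may assume that $G_n\rightharpoonup G$ in $L^{p'}$. The measures $(w_n-w)_t-\dv(G_n-G)$ have bounded mass in $\Qt$. Lemma \ref{chain} with $b=T_\varepsilon$ therefore gives
\[
\int_Q(G_n-G)\cdot\nabla T_\varepsilon(w_n-w)\le C\varepsilon.
\]
Here $\nabla T_\varepsilon(w_n-w)\rightharpoonup0$ in $L^p$. The field $G_n-G-H_k(v_n)(A(\nabla u_n)-A(\xi))$ converges strongly in $L^{p'}$, and $\nabla(w_n-w)-H_k(v_n)(\nabla u_n-\xi)\to0$ in $L^p$. Hence
\[
\limsup_n\int_{\{|w_n-w|<\varepsilon\}}H_k(v_n)^2\,(A(\nabla u_n)-A(\xi))\cdot(\nabla u_n-\xi)\le C\varepsilon.
\]
Thus $(A(\nabla u_n)-A(\xi))\cdot(\nabla u_n-\xi)\to0$ in measure on $\{|v|<k\}$. By (\ref{A2}) and a diagonal extraction, $\nabla v_n\to\nabla v$ a.e.

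Since $p_c,q_c>1$, (\ref{marc}) gives the convergence in $L^1$. The bounds (\ref{bounds}) and (\ref{adm}) pass to the limit by lower semicontinuity.
\end{proof}

\section{Supersolutions with a common source}\label{S4}

In this section $c>0$ is fixed, and constants may depend on $N,p,c$. Let $\mathcal C$ be the set of convex Lipschitz functions $\beta:[0,\infty)\to[0,1]$ which are constant near infinity. They are nonincreasing, and $\beta'$ denotes the right derivative.

\begin{definition}
Let $D=B\times(t_1,t_2)$ with $B$ a ball, let $\lambda$ be a nonnegative measure, and let $\varepsilon\ge0$. Consider $0\le z\in L^1(D)$ with $T_k(z)\in L^p(t_1,t_2;W^{1,p}(B))$ for all $k$. We call $z$ an \textbf{$\varepsilon$-supersolution in $D$ with source $\lambda$} if there is $\tau\in(L^1(D))^N$ such that
\begin{equation}\label{super}
c\int_D|\beta'(z)|(|\nabla z|^p+|\tau|^{p'})\varphi+\beta(\infty)\int_D\varphi\,d\lambda\le\varepsilon+\int_D\big(-\ov\beta(z)\varphi_t+\beta(z)\tau\cdot\nabla\varphi\big)
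\end{equation}
for all $\beta\in\mathcal C$ and all $\varphi\in C_c^1(D)$ with $0\le\varphi\le1$.
\end{definition}

This notion is invariant under the intrinsic scaling. Let $M,r>0$ and
\begin{equation}\label{scale}
s=M^{2-p}r^p,\qquad\tilde z(x,t)=M^{-1}z(x_0+rx,t_0+st).
\end{equation}
Then $\tilde z$ satisfies (\ref{super}), with $\tau$ multiplied by $(r/M)^{p-1}$, and with $\varepsilon$ and the image of $\lambda$ divided by $Mr^N$.

Take $\beta(r)=(1-r/K)^+$, for which $T_K/2\le\ov\beta\le T_K$, and use approximations of $\varphi^p\one_{\{t>t'\}}$ as test functions. For $0\le K'\le K$, Young's inequality on $\{K'\le z<K\}$ gives
\begin{multline}\label{cacc}
\esssup_t\int_BT_K(z)\varphi^p+\frac1K\int_{\{z<K\}}(|\nabla z|^p+|\tau|^{p'})\varphi^p\\
\le C\Big(\varepsilon+\int_DT_K(z)|\varphi_t|+\int_{\{z<K'\}}|\tau||\nabla\varphi|+K^{p-1}\int_{\{K'\le z<K\}}|\nabla\varphi|^p\Big).
\end{multline}

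The next two lemmas draw on the expansion of positivity and the $L^1$ Harnack estimates of \cite{DH,Ku,DGV}. The error $\varepsilon$ prevents us from quoting those results, so we give direct proofs.

\begin{lemma}\label{small}
There is $\varepsilon_0>0$ with the following property. If $z$ is an $\varepsilon_0$-supersolution in $D=B_2\times(0,3)$ with source $\lambda$, and $\int_DT_1(z)\le\varepsilon_0$, then $\lambda(\ov B_1\times[1,2])<1$.
\end{lemma}

\begin{proof}
Choose concentric cylinders
\[
D\Supset D_0\supset D_0'\supset D_1\supset D_1'\supset\dots\supset D_\infty=B_{3/2}\times(1/2,5/2),
\]
the gaps at step $k$ being of order $(k+1)^{-2}$. Write $K=2^k$, let $C_k$ denote any quantity of the form $C(k+1)^C$, and set
\[
I_k=\varepsilon_0+\int_{D_k}\big(T_K(z)+|\tau|\one_{\{z<K\}}\big).
\]
For $\varepsilon_0,\delta\le1$, (\ref{cacc}) with $K'=0$ gives $\int_{D_0\cap\{z<\delta\}}|\tau|^{p'}\le C\delta$. Also $\meas\{z\ge\delta\}\le\varepsilon_0/\delta$. Hence
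\[
I_0\le2\varepsilon_0+C\delta^{1/p'}+C(\varepsilon_0/\delta)^{1/p}.
\]
With $\delta=\sqrt{\varepsilon_0}$, this tends to $0$ with $\varepsilon_0$.

Suppose that $I_k\le1$. By (\ref{cacc}) with $K'=K$, in $D_k'$ we have
\[
\esssup_t\int T_K(z)\,dx\le C_kI_k,\qquad\int|\nabla T_K(z)|^p\,dx\,dt\le C_kKI_k.
\]
On the sections of $D_k'$ we use $\int|w|^{p(N+1)/N}\le C\|w\|_1^{p/N}(\|\nabla w\|_p^p+\|w\|_1^p)$, and obtain
\[
\meas(D_k'\cap\{z\ge K\})\le C_kK^{-p_c}I_k.
\]
Next we apply (\ref{cacc}) with $(K,2K)$ in place of $(K',K)$, and with $\varphi$ supported in $D_k'$. This yields $\int_{D_{k+1}\cap\{z<2K\}}|\tau|^{p'}\le C_kKI_k$. By H\"older's inequality on $\{K\le z<2K\}$,
\[
I_{k+1}\le I_k\big(1+C_k(K^{1-p_c}+K^{-1/N})\big).
\]
Since $p_c>1$, the product of these factors converges. For small $\varepsilon_0$, induction gives $I_k\le CI_0\le1$ for all $k$. Finally, (\ref{super}) with $\beta\equiv1$ gives
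\[
\lambda(\ov B_1\times[1,2])\le\varepsilon_0+C\int_{D_\infty}(z+|\tau|)\le CI_0<1.\qedhere
\]
\end{proof}

\begin{lemma}\label{phases}
For every $\theta>0$ there is $L\ge3$ with the following property. Let $z_1,z_2$ be $L^{-1}$-supersolutions in $B_3\times(0,L)$ with the same source $\lambda$, and suppose that
\begin{equation}\label{zero}
|\{x\in B_1:\min(z_1,z_2)(x,t)=0\}|\ge\theta\quad\text{for a.e. }t.
\end{equation}
Then $\lambda(\ov B_1\times[1,2])<1$.
\end{lemma}

\begin{proof}
Suppose that for each $L=n$ there are $z_{1,n},z_{2,n},\lambda_n$ as in the statement, with
\begin{equation}\label{mass}
\lambda_n(\ov B_1\times[1,2])\ge1.
\end{equation}

\emph{Step 1. The limit.} Let $\beta(r)=(1-r/K)^+$. By (\ref{cacc}), $\nabla\ov\beta(z_{i,n})$ and $\beta(z_{i,n})\tau_{i,n}$ are bounded in $L^p_{loc}$ and $L^{p'}_{loc}$ respectively. Let $S_n=\ov\beta(z_{i,n})_t-\dv(\beta(z_{i,n})\tau_{i,n})$. By (\ref{super}),
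\[
-1/n\le\langle S_n,\varphi\rangle\le\langle S_n,\varphi_0\rangle+1/n\quad\text{whenever }0\le\varphi\le\varphi_0\le1.
\]
So $S_n$ is a locally bounded sequence of measures. By the Aubin--Simon lemma and a diagonal argument in $K$, we may assume that $z_{i,n}\to z_i$ a.e.\ in $B_3\times(0,\infty)$, with values in $[0,\infty]$. Condition (\ref{zero}) passes to the limit. By Lemma \ref{small},
\begin{equation}\label{nontriv}
\int_{B_2\times(0,3)}T_1(z_i)\ge\varepsilon_0,\qquad i=1,2.
\end{equation}

Fix $0<\alpha<\min(1,p-1)$. For $\phi\in C_c^1(B_3)$ with $0\le\phi\le1$, for $k>0$ and $z\in\{z_1,z_2\}$, set
\[
\Phi(y)=\int_0^y(r^{-\alpha}-1)^+dr,\qquad\Psi(y)=y^{p-1-\alpha}\one_{\{y\le1\}},\qquad V_k(t)=\int_{B_3}\Phi\Big(\frac{z(t)}k\Big)\phi^p.
\]
The function $\Phi$ is nondecreasing and comparable to $T_1(y)^{1-\alpha}$. In (\ref{super}) we take
\[
\beta=\delta^\alpha\hat\beta,\qquad\hat\beta(r)=\big((r+\delta)^{-\alpha}-(k+\delta)^{-\alpha}\big)^+,
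\]
and as test function the product of $\phi^p$ with a function of $t$. For $r<k$ we have $|\hat\beta'|\ge\alpha(k+\delta)^{-1-\alpha}$ and $\hat\beta^p|\hat\beta'|^{1-p}\le C(r+\delta)^{p-1-\alpha}$. We absorb $\tau$ by Young's inequality, divide by $\delta^\alpha k^{1-\alpha}$, and let $n\to\infty$ and then $\delta\to0$. This gives, for $k\in2^{\mathbb Z}$ and $t_1<t_2$ outside a null set,
\begin{equation}\label{lim}
V_k(t_1)+c\alpha k^{p-2}\int_{t_1}^{t_2}\!\!\int\Big|\nabla T_1\Big(\frac zk\Big)\Big|^p\phi^p\le V_k(t_2)+Ck^{p-2}\int_{t_1}^{t_2}\!\!\int\Psi\Big(\frac zk\Big)|\nabla\phi|^p.
\end{equation}

\emph{Step 2. Case $p>2$.} Take $\phi$ radial, nonincreasing and equal to $1$ on $B_2$. For $k\le1$ we have $V_k\ge V_1$. Thus (\ref{nontriv}) and (\ref{lim}) provide $\eta,\delta_1>0$ such that, for both $z_1$ and $z_2$,
\[
V_k(t)\ge\eta\quad\text{for a.e. }t>3\text{ and all dyadic }k\le1\text{ with }k^{p-2}t\le\delta_1.
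\]
At such a time, one of $z_1,z_2$ vanishes on a subset of $B_1$ of measure at least $\theta/2$. Choose a ball $B'$ with $B_1\subset B'\Subset\{\phi>0\}$ and $\Phi(1)\int_{B_3\setminus B'}\phi^p\le\eta/2$. Poincar\'e's inequality in $B'$ gives
\begin{equation}\label{poinc}
\sum_{z=z_1,z_2}\int|\nabla T_1(z(t)/k)|^p\phi^p\ge c_0>0,
\end{equation}
with $c_0$ independent of $k$ and $t$.

Let $t_l=2^{l(p-2)}t_*$ for $l\ge0$, where $t_*>3$ is chosen so that no $t_l$ is exceptional. There is $j_0$ such that (\ref{poinc}) holds a.e.\ on $(t_l,t_{l+1})$ with $k=2^{-l-j}$, for all $l\ge0$ and $j\ge j_0$. The number $k^{p-2}(t_{l+1}-t_l)$ depends on $j$ but not on $l$. Dividing (\ref{lim}) by it, we find
\[
c\alpha c_0\le\sum_{z=z_1,z_2}\Big(C(j)\big(V_{2^{-l-1-j}}(t_{l+1})-V_{2^{-l-j}}(t_l)\big)+\frac C{t_{l+1}-t_l}\int_{t_l}^{t_{l+1}}\!\!\int_{B_3}\Psi(2^{l+j}z)\Big).
\]
Sum over $0\le l<I$ and $j_0\le j<j_0+J$. The first terms telescope in $l$, and $\sum_{j\in\mathbb Z}\Psi(2^jy)$ is bounded independently of $y$. Hence $c\alpha c_0IJ\le C'(J)+CI$, where $C$ is independent of $I$ and $J$. This is false if we take first $J$ and then $I$ large.

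\emph{Step 3. Case $p\le2$.} By (\ref{lim}), $\nabla T_1(z/k)$ stays bounded in $L^p_{loc}$ as $k\to0$. So for a.e.\ $t$ the function $\one_{\{z(t)>0\}}$ belongs to $W^{1,p}_{loc}(B_3)$, and is therefore constant. By (\ref{zero}),
\begin{equation}\label{dich}
\text{for a.e. }t_2>0,\text{ one of }z_1(t_2),\ z_2(t_2)\text{ vanishes a.e. in }B_3.
\end{equation}
Fix such a $t_2$, not exceptional for (\ref{lim}), and call $z$ the corresponding function.

If $p=2$, take $t_2>3$ and let $k\to0$ in (\ref{lim}). Since $\Psi(z/k)\to0$ boundedly, we get $z(t_1)\phi=0$ for a.e.\ $t_1<t_2$. This contradicts (\ref{nontriv}).

Let $p<2$. By (\ref{range}) we may choose $\alpha$ so small that $p(1-\alpha)/(2-p)>N$. Put $\vartheta=(p-1-\alpha)/(1-\alpha)\in(0,1)$. Let $\phi$ be a high power of a cut-off function equal to $1$ on $B_2$, so that $|\nabla\phi|^p\le C\phi^{p\vartheta}$. By (\ref{lim}) and H\"older's inequality, the bounded function $Y(t)=\int T_k(z(t))^{1-\alpha}\phi^p$ satisfies $Y(t_1)\le C\int_{t_1}^{t_2}Y^\vartheta$. Hence $Y\le Cs^{1/(1-\vartheta)}$ a.e.\ on $(t_2-3s,t_2)$, for $3s<t_2$. Letting $k\to\infty$,
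\[
\int_{B_2}z(t)^{1-\alpha}\le Cs^{\frac{1-\alpha}{2-p}}\quad\text{for a.e. }t\in(t_2-3s,t_2).
\]
For $x_0\in\ov B_1$, $r\le1/2$ and $M=(s/r^p)^{1/(2-p)}$, it follows that
\[
\frac1{r^Ns}\int_{t_2-3s}^{t_2}\int_{B_{2r}(x_0)}T_1\Big(\frac zM\Big)\le Cr^{\frac{p(1-\alpha)}{2-p}-N}.
\]
Fix $r$, independent of $s$ and $t_2$, so that the right-hand side is less than $\varepsilon_0$. By Lemma \ref{small} and (\ref{scale}), for large $n$,
\[
\lambda_n\big(\ov B_r(x_0)\times[t_2-2s,t_2-s]\big)<Mr^N=C(r)\,s^{1/(2-p)}.
\]
For small $s$, (\ref{dich}) allows us to cover $\ov B_1\times[1,2]$ by at most $C(r)/s$ such sets. Since $1/(2-p)>1$, this contradicts (\ref{mass}).
\end{proof}

We now pass from one cylinder to an inequality between measures. Intrinsic cylinders have variable eccentricity, so Vitali's lemma does not apply to them directly. We fix their length if $p>2$, and their radius if $p<2$.

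\begin{proposition}\label{cover}
Let $O\subset\R^{N+1}$ be open, $Z\subset\R^N$ closed, and $\theta>0$. Let $\lambda,\nu$ be bounded nonnegative measures on $O$, with $\lambda$ carried by $Z\times\R$. Suppose that in each cylinder $D=B_{3r}(x)\times(t_1,t_2)\Subset O$ with $x\in Z$ there are two $\nu(D)$-supersolutions $z_1,z_2$ with source $\lambda$, such that
\[
|B_r(x)\cap\{\min(z_1,z_2)(t)=0\}|\ge\theta r^N\quad\text{for a.e. }t\in(t_1,t_2).
\]
Then $\lambda\le C\nu$, where $C=C(N,p,c,\theta)$.
\end{proposition}

\begin{proof}
Let $x\in Z$, $s=M^{2-p}r^p$ and $D=B_{3r}(x)\times(t,t+Ls)\Subset O$. By Lemma \ref{phases} and (\ref{scale}),
\begin{equation}\label{heavy}
\lambda(\ov B_r(x)\times[t+s,t+2s])\ge Mr^N\quad\Longrightarrow\quad Mr^N\le L\,\nu(D).
\end{equation}
For $p\ne2$ we have $Mr^N=\mathfrak m(r,s):=r^N(r^p/s)^{1/(p-2)}$. Let $E\subset O\cap(Z\times\R)$ be compact, and let $U$ be open with $E\subset U\Subset O$. It suffices to prove that $\lambda(E)\le C\nu(U)$. The cylinders used below meet $E$ and have uniformly small diameter, so they lie in $U$.

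\emph{Case $p>2$.} Fix a small $s$ and cut the time axis into closed intervals $I$ of length $s$. Let $\lambda_I$ be the projection on $\R^N$ of the restriction of $\lambda$ to $E\cap(\R^N\times I)$. For $\lambda_I$-a.e.\ $x$ we have $x\in Z$ and $\liminf_{r\to0}r^{-N}\lambda_I(\ov B_r(x))>0$. So there is a largest $r=r(x)>0$ with $\lambda_I(\ov B_r(x))\ge\mathfrak m(r,s)$. Since $\mathfrak m(r(x),s)\le\|\lambda\|$, these radii tend to $0$ uniformly as $s\to0$.

Vitali's lemma gives disjoint balls $B_{3r_i}(x_i)$, with $r_i=r(x_i)$, such that the balls $B_{15r_i}(x_i)$ carry $\lambda_I$. By the maximality of $r_i$ and (\ref{heavy}),
\[
\|\lambda_I\|\le\sum_i\mathfrak m(15r_i,s)=C\sum_i\mathfrak m(r_i,s)\le C\sum_i\nu(D_i),
\]
where the corresponding cylinders $D_i$ are disjoint. As $I$ varies, each point lies in at most $L+1$ of these cylinders. Summing over $I$ gives the claim.

\emph{Case $p<2$.} Fix a small $r$. Cover the projection of $E$ on $\R^N$ by balls $\ov B_r(x_l)$, $x_l\in Z$, whose triples have bounded overlap. Let $\lambda_l$ be the projection on the time axis of the restriction of $\lambda$ to $E\cap(\ov B_r(x_l)\times\R)$. Now $\mathfrak m(r,s)$ is a multiple of $s^{1/(2-p)}$, and $1/(2-p)>1$. So for $\lambda_l$-a.e.\ $t$ there is a largest $s=s(t)>0$ with $\lambda_l([t-s/2,t+s/2])\ge\mathfrak m(r,s)$. It satisfies
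\[
s(t)\le\|\lambda\|^{2-p}r^{p-N(2-p)},
\]
which tends to $0$ with $r$ by (\ref{range}). Apply Vitali's lemma to the intervals $(t-Ls(t),t+Ls(t))$. As before,
\[
\|\lambda_l\|\le\sum_i\mathfrak m(r,10Ls_i)\le C\nu\big(U\cap(B_{3r}(x_l)\times\R)\big),
\]
and we sum over $l$.

\emph{Case $p=2$.} Use the same balls, and intervals $I$ of length $r^2$. For each set $\ov B_r(x_l)\times I$ on which $E$ has positive $\lambda$-measure, apply (\ref{heavy}) with $Mr^N$ equal to that measure. Then sum.
\end{proof}

\section{The convergence theorem}\label{S5}

\noindent\textbf{Scheme of the proof.} Proposition \ref{compact} produces an admissible limit $(v,\sigma)$. Its energies $E_m^\pm$ converge to nonnegative measures $\lambda_\pm$, which we must identify with $\mu_s^\pm$. The equation only determines the sum of $\lambda_+$, of $-\lambda_-$, and of a measure coming from the finite levels of $v$. A cancellation between these terms would give a common source to $(v-\ell)^+$ and $(\ell-v)^+$, for a suitable level $\ell$. Proposition \ref{cover} excludes this.

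\begin{proposition}\label{key}
Let $(v,\sigma)$ be admissible, and let $\varpi=v_t-\dv\sigma=\lim_j\Gamma_j\in\M_b(\Qt)$. Then $E_m^\pm$ converge in $\mathcal D'(\Pi)$ to bounded nonnegative measures $\lambda_\pm$, and:

(i) $\K[H_j]\to\varpi-\lambda_++\lambda_-$ in the norm of $\M_b(\Qt)$, and $|\K[H_j]|\le|\varpi-\lambda_++\lambda_-|$;

(ii) $\lambda_+\le\varpi^+$ and $\lambda_-\le\varpi^-$ in $\Qt$;

(iii) if $\Omega$ satisfies condition (b) of Theorem \ref{main}, then $\lambda_\pm(\partial\Omega\times(-\infty,T))=0$.
\end{proposition}

\begin{proof}
\emph{Step 1. Finite levels.} Let $0\le b\in\B$ vanish outside $[-i,i]$. Then $\K[b]=\K_{w,G}[b]$ with $w=\ov{H_i}(v)$ and $G=H_i(v)\sigma$. By Lemma \ref{chain},
\[
-\|b\|_\infty\Gamma_i^-\le\K[b]\le\|b\|_\infty\Gamma_i^+
\]
in $\Qt$, and in $\Pi$ if $b(0)=0$. Thus a Hahn decomposition for $\Gamma_i$ is also one for each of these measures $\K[b]$. It follows that $b\mapsto\K[b]^\pm$ is additive, hence monotone, on nonnegative compactly supported $b$. Therefore $\K[H_j]^\pm$ increase to mutually singular measures $\kappa^\pm$ on $\Qt$, which are bounded by (\ref{adm}).

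Put $R_j=\kappa^++\kappa^--|\K[H_j]|$, so that $\|R_j\|\to0$. Suppose that $b\in\B$ has compact support, $|b|\le1$, and $b=0$ on $[-j-1,j+1]$. Then $H_j+|b|\le H_i$ for large $i$, and so
\begin{equation}\label{Rj}
|\K[b]|\le R_j\quad\text{in }\Pi.
\end{equation}

\emph{Step 2. Infinite levels.} Applying (\ref{Rj}) to differences, we see that $\K[b_m^+]$ converges in $\mathcal D'(\Pi)$ to some $\lambda_+$, where $b_m^+=\max(b_m,0)$. Since $v,\sigma\in L^1$, we have $\K[b_m^+]-E_m^+\to0$. By (\ref{adm}) and (\ref{coer}), $\lambda_+$ is a bounded nonnegative measure. We obtain $\lambda_-$ in the same way from the admissible pair $(-v,-\sigma)$.

Let $b\in\B$ with $0\le b\le1$. Applying (\ref{Rj}) to $b-b(+\infty)b_m^+$ and letting $m\to\infty$, and then arguing symmetrically, we get in $\Pi$
\begin{equation}\label{tail}
\begin{aligned}
|\K[b]-b(+\infty)\lambda_+|&\le R_j&&\text{if }b=0\text{ on }(-\infty,j+1],\\
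|\K[b]+b(-\infty)\lambda_-|&\le R_j&&\text{if }b=0\text{ on }[-j-1,+\infty).
\end{aligned}
\end{equation}
Since $\varpi=\K[H_i]+\K[1-H_i]$, letting $i\to\infty$ gives
\begin{equation}\label{sum}
\varpi=\kappa^+-\kappa^-+\lambda_+-\lambda_-\quad\text{in }\Qt.
\end{equation}
This proves (i). Suppose now that $b(+\infty)=0$ and $b\ge b(-\infty)H_j$. Writing $b=bH_i+b(1-H_i)$ and letting $i\to\infty$, we also find
\begin{equation}\label{low}
-\K[b]\ge b(-\infty)\big(\lambda_-+\K[H_j]^-\big)-\kappa^+\quad\text{in }\Qt.
\end{equation}

\emph{Step 3. Two supersolutions.} Fix $j\ge1$ and a cylinder $D\Subset\Pi$, and set
\[
\nu_j=\frac1j\big(F+\one_{\{j<v<4j\}}|\sigma\cdot\nabla v|\big)\,dx\,dt.
\]
Let $\pi$ be the image under $v$ of the restriction of $j\nu_j$ to $D$. By the weak type $(1,1)$ inequality for the maximal function of $\pi$, there is $\ell\in(2j,3j)$ with $\meas\{v=\ell\}=0$ and
\[
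\pi([\ell-s,\ell+s])\le C_0\,s\,\nu_j(D)\qquad\forall s>0,
\]
where $C_0$ is an absolute constant. For $\beta\in\mathcal C$, the function $|\beta'|$ is nonincreasing and has integral at most $1$. Hence, for $0<s<1$,
\begin{equation}\label{level}
\int_DF\,|\beta'(|v-\ell|)|\le C_0\nu_j(D),\qquad\frac1s\int_{D\cap\{|v-\ell|<s\}}|\sigma\cdot\nabla v|\le C_0\nu_j(D).
\end{equation}

Set $z_1=(v-\ell)^+$ and $\tau_1=\sigma\one_{\{v>\ell\}}$. For small $s$, let $b(r)=\beta(r-\ell)$ for $r\ge\ell$, let $b=0$ below $\ell-s$, and let $b$ be affine in between. By (\ref{tail}),
\[
(\ov b(v))_t-\dv(b(v)\sigma)\ge|\beta'(z_1)|\one_{\{v>\ell\}}\sigma\cdot\nabla v+\beta(\infty)\lambda_+-R_j-\frac1s\one_{\{\ell-s<v<\ell\}}|\sigma\cdot\nabla v|.
\]
Use (\ref{coer}) and (\ref{level}), and let $s\to0$. We find that $z_1$ is an $\varepsilon$-supersolution in $D$ with source $\lambda_+$, for $\varepsilon=(R_j+2C_0\nu_j)(D)$.

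If $D\Subset\Qt$, set also $z_2=(\ell-v)^+$ and $\tau_2=-\sigma\one_{\{v<\ell\}}$. Let $b(r)=\beta(\ell-r)$ for $r\le\ell$, let $b=0$ above $\ell+s$, and let $b$ be affine in between. As $s\to0$, $-\ov b(v)$ tends to $\ov\beta(z_2)$ up to an additive constant, and $-b(v)\sigma\to\beta(z_2)\tau_2$. The same computation, now based on (\ref{low}), shows that $z_2$ is an $\varepsilon$-supersolution in $D$ with source $\lambda_-+\K[H_j]^-$, for $\varepsilon=(\kappa^++2C_0\nu_j)(D)$.

\emph{Step 4. Conclusion.} Inequality (\ref{super}) is preserved when the source is decreased or $\varepsilon$ is increased. Since $\min(z_1,z_2)=0$, Proposition \ref{cover} with $O=\Qt$ and $Z=\R^N$ gives
\[
\lambda_+\wedge(\lambda_-+\K[H_j]^-)\le C(\kappa^++R_j+\nu_j)\quad\text{in }\Qt,
\]
with $C$ independent of $j$. Take an everywhere finite Borel representative of $v$. For each $k$, the mass of $R_j+\nu_j$ on $\{v\le k\}$ tends to $0$ as $j\to\infty$, and these sets exhaust $\Pi$. This gives the first of the inequalities
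\[
\lambda_+\wedge(\lambda_-+\kappa^-)\le C\kappa^+,\qquad\lambda_-\wedge(\lambda_++\kappa^+)\le C\kappa^-\quad\text{in }\Qt,
\]
and the second follows by symmetry.

Identify the four measures with their densities with respect to their sum, and consider a point where $\lambda_+>0$. If $\kappa^+=0$, the first inequality gives $\lambda_-=\kappa^-=0$. If $\kappa^+>0$, then $\kappa^-=0$, and the second inequality gives $\lambda_-=0$. In both cases (\ref{sum}) yields $\varpi\ge\lambda_+$. Together with the symmetric argument, this proves (ii).

For (iii), apply Proposition \ref{cover} with $O=\Pi$ and $Z=\partial\Omega$ to the restriction of $\lambda_+$ to $Z\times\R$. Take both supersolutions equal to $z_1$, which vanishes outside $\Omega$. The restriction is then at most $C(R_j+\nu_j)$ for every $j$, so it is zero. The same holds for $\lambda_-$.
\end{proof}

\begin{lemma}\label{shift}
Let $(v,\sigma)$ be admissible, with $\varpi=f+u_0\delta_0+\mu_s$, where $f\in L^1(Q)$, $u_0\in L^1(\Omega)$ and $\mu_s\in\M_b(Q)$ is singular. Then $\lambda_\pm=\mu_s^\pm$ in $\Qt$, and (\ref{ren}) holds. If $b(0)=0$, then (\ref{ren}) holds in $\mathcal D'(\Pi)$.
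\end{lemma}

\begin{proof}
Let $0\le\zeta\in C_c^\infty(\Omega)$ and $l\in\R$. Put $\psi=l(1+t)\zeta(x)$ in $Q$, extended by zero, and $v'=v-\psi$. We claim that $(v',\sigma)$ is admissible. Since $\psi$ and $\nabla\psi$ are bounded, the only point to check is the bound on $\|\Gamma_j\|$. For large $i$ we have
\[
\K_{v',\sigma}[H_j]=\K_{w,G}[H_j],\qquad w=\ov{H_i}(v)-\psi,\quad G=H_i(v)\sigma.
\]
By Lemma \ref{chain}, this measure has mass at most $\|\Gamma_i\|+\|\psi_t\|$. Moreover $\sigma\cdot\nabla H_j(v')$ is bounded in $L^1(Q)$. The claim follows.

The sets $\{m<\pm v<2m\}$ and $\{m<\pm v'<2m\}$ differ only inside layers of bounded width. By (\ref{adm}), the two pairs therefore have the same measures $\lambda_\pm$. Proposition \ref{key}(ii), applied to $(v',\sigma)$, gives
\[
\lambda_\pm\le(f-l\zeta)^\pm\one_Q+(u_0-l\zeta)^\pm\delta_0+\mu_s^\pm\quad\text{in }\Qt.
\]
Let $l\to\pm\infty$. Then $\lambda_\pm\le\mu_s^\pm$ on $\{\zeta>0\}$, and hence in $\Qt$.

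By (\ref{KR}), each $\K[H_j]$ is diffuse in $Q$. By Proposition \ref{key}(i), so is the limit $f+(\mu_s^+-\lambda_+)-(\mu_s^--\lambda_-)$. The last two terms are singular and carried by disjoint sets, so both vanish.

Proposition \ref{key}(i) now shows that $\K[H_j]=f_j+y_j\delta_0$, with $f_j\to f$ in $L^1(Q)$ and $y_j\to u_0$ in $L^1(\Omega)$. Thus
\[
\Gamma_j=f_j-\sigma\cdot\nabla H_j(v)+y_j\delta_0.
\]
If $b$ vanishes outside $[-j,j]$, Lemma \ref{chain} with $\gamma=0$ gives $\K[b]=b(v)f_j+\ov b(y_j)\delta_0$. It remains to let $j\to\infty$.
\end{proof}

\begin{lemma}\label{concl}
In the setting of Proposition \ref{compact}, let $(f,g,h)$ be a decomposition of $\mu_0$, and assume that
\[
f_n+u_{0,n}\delta_0+\gamma_n\to f+u_0\delta_0+\mu_s\quad\text{in }\mathcal D'(\Qt).
\]
Assume also that (b) holds, or that $\lim_{\delta\to0}\sup_n\Lambda_n(\Omega_\delta\times[0,T))=0$. Then $u=v+h$ is an R-solution of (\ref{P}) relative to $(f,g,h)$.
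\end{lemma}

\begin{proof}
Passing to the limit in (\ref{e1}), we see that Lemma \ref{shift} applies. So (\ref{ren}) holds, and $E_m^\pm\to\mu_s^\pm$ in $\mathcal D'(\Qt)$. The functions $E_m^\pm$ are bounded in $L^1(Q)$, and their weak-* cluster points on $\ov Q$ are nonnegative. To prove (\ref{Em}), we show that these cluster points charge neither $\{t=T\}$ nor the lateral boundary.

We may assume that $\Lambda_n\to\Lambda$ against $C_c(\Pi)$. Let $0\le\varphi\in C_c^\infty(\R^{N+1})$ and let $\chi$ be a time cut-off. Test the inequality $\K_{v_n,\sigma_n}[b_m]\le\Lambda_n$ with $\varphi\chi$, and drop the nonnegative term containing $\chi'$. Let $n\to\infty$, using (\ref{coer}) and Fatou's lemma, and then let $\chi\uparrow1$. We obtain
\[
\int_Q\varphi(E_m^++E_m^-)\le\int_\Pi\varphi\,d\Lambda+\int_Q\big(\ov{b_m}(v)\varphi_t-b_m(v)\sigma\cdot\nabla\varphi\big)+\frac{\|\varphi\|_\infty\|F\|_1}m.
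\]
The last two terms tend to $0$ as $m\to\infty$. So every cluster point is dominated by $\Lambda$, which is carried by $\{t<T\}$. If the condition on $\Lambda_n(\Omega_\delta\times[0,T))$ holds, $\Lambda$ also vanishes on the lateral boundary. If (b) holds, we use Proposition \ref{key}(iii) instead.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(f,g,h)$ be any decomposition of $\mu_0$. Apply Proposition \ref{compact} and Lemma \ref{concl} with $(f_n,g_n,h_n)=(f,g,h)$ and $\gamma_n=\mu_n-\mu_0$. For another decomposition, repeat the argument along a further subsequence; the limit $u$ is unchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
Take $\gamma_n=\rho_n-\eta_n$. By (\ref{conv}), the measures $\Lambda_n$ are bounded and uniformly tight. By Lemma \ref{concl}, the limit $u$ is an R-solution relative to $(f,g,h)$, and so relative to every decomposition by Corollary \ref{cor}. We prove that the energies of the truncations converge.

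Apply (\ref{ren}) in $\Pi$ with $b=T_k-kb_m$, and let $m\to\infty$. This gives
\begin{equation}\label{energy}
\K[T_k]=T_k(v)f+\ov{T_k}(u_0)\delta_0+k|\mu_s|\quad\text{in }\mathcal D'(\Pi).
\end{equation}
By \cite{Po}, each $\ov{H_j}(v)$ belongs to $C([0,T];L^1(\Omega))$. Hence, outside a null set of times, $v(t)$ converges in measure to some $v_T\in L^1(\Omega)$ as $t\to T$. By (\ref{e2}), for a.e.\ $t'<t$,
\[
\int_\Omega\ov{b_m}(v(t))\le\int_\Omega\ov{b_m}(v(t'))+(|f|+|\mu_s|)(\Omega\times[t',T))+\frac{\|F\|_1}m.
\]
The right-hand side is small if we take first $t'$ close to $T$ and then $m$ large. Since $\ov{b_m}(r)\ge(|r|-2m)^+$, it follows that $v(t)\to v_T$ in $L^1(\Omega)$. Testing (\ref{energy}) with time cut-offs $\chi\uparrow1$, we get
\begin{equation}\label{id}
\int_Q\sigma\cdot\nabla T_k(v)+\int_\Omega\ov{T_k}(v_T)=\int_QT_k(v)f+\int_\Omega\ov{T_k}(u_0)+k|\mu_s|(Q).
\end{equation}

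Let $\zeta\in C_c^\infty(\Omega)$ with $|\zeta|\le k$, so that $\ov{T_k}(v_n)\ge\zeta v_n-\zeta^2/2$. By (\ref{e1}), as $\chi\uparrow1$,
\[
\int_Q|\chi'|\zeta v_n\to\ell_n:=\int_Q(f_n\zeta-\sigma_n\cdot\nabla\zeta)+\int_\Omega u_{0,n}\zeta+\int_Q\zeta\,d\gamma_n.
\]
By (\ref{conv}) and the same computation for $v$, we have $\ell_n\to\int_\Omega\zeta v_T$. From (\ref{e2}),
\[
\int_Q\sigma_n\cdot\nabla T_k(v_n)+\ell_n-\frac12\int_\Omega\zeta^2\le\int_QT_k(v_n)f_n+\int_\Omega\ov{T_k}(u_{0,n})+k(\rho_n+\eta_n)(Q).
\]
The right-hand side tends to that of (\ref{id}); for its first term we use the equi-integrability of $f_n$ and Egorov's theorem. Let $n\to\infty$, and then let $\zeta\to T_k(v_T)$ a.e. We obtain
\[
\limsup_n\int_Q\sigma_n\cdot\nabla T_k(v_n)\le\int_Q\sigma\cdot\nabla T_k(v).
\]
The functions $\sigma_n\cdot\nabla T_k(v_n)+F_n\ge c|\nabla T_k(v_n)|^p$ converge a.e.\ to $\sigma\cdot\nabla T_k(v)+F$. By the last inequality they converge in $L^1(Q)$. Vitali's convergence theorem now gives $T_k(v_n)\to T_k(v)$ in $X$.
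\end{proof}

\section{Optimality of the results}\label{S6}

\subsection{The range of $p$}

The obstruction is the one found by Brezis and Friedman \cite{BF} for fast diffusion: a point mass cannot spread.

\begin{proof}[Proof of Theorem \ref{none}]
Points have zero capacity \cite{DPP}, so $\mu=\delta_{(x_0,t_0)}$ is singular. An R-solution would satisfy (\ref{marc}) and (\ref{dist}). The condition $p\le2N/(N+1)$ means that $q_c\ge N/(N-1)$. Hence $\int_E|\sigma|\le C(\meas E)^{1/N}$ for every measurable $E\subset Q$.

Test (\ref{dist}) with $\varphi((x-x_0)/r,(t-t_0)/s)$, where $\varphi\in C_c^\infty(B_1\times(-1,1))$ and $\varphi(0,0)=1$. For small $r$ and $s$,
\[
1\le C\int_{B_r(x_0)\times(0,T)}\Big(\frac{|v|}s+|f|\Big)+\frac Cr(r^Ns)^{1/N}.
\]
Letting $r\to0$ and then $s\to0$ gives a contradiction. The mollifications of $\mu$ satisfy the hypotheses on the data in Theorems \ref{main} and \ref{strong}, so both theorems fail.
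\end{proof}

\begin{remark}
The proof uses only (\ref{bounds}) and (\ref{dist}), which also hold for the solutions of \cite{PP}. The existence theorem of \cite{PP} is stated for $p>1$. It relies on the strong $L^1$ compactness of the approximate solutions, and must be read in the range (\ref{range}).
\end{remark}

\subsection{Nonuniqueness}

A failure of uniqueness for $p$-harmonic Green functions in metric spaces was found in \cite{BBEZ}. Our construction is of a different kind. We add two bumps of opposite signs to the Barenblatt profile, and transport them by a skew-symmetric term in the operator.

\begin{proof}[Proof of Theorem \ref{two}]
Write $A_q(\xi)=|\xi|^{q-2}\xi$ and $\alpha=1/(N(p-2)+p)>0$. Let $U$ be the Barenblatt profile of mass $1$. It is a nonnegative, radial, nonincreasing $C^1$ function with
\[
A_p(\nabla U)=-\alpha yU.
\]
It has compact support if $p>2$, is Gaussian if $p=2$, and equals $(C+C'|y|^{p'})^{-(p-1)/(2-p)}$ if $p<2$. Fix $y_0\ne0$ with $U(y_0)>0$ and $2|y_0|T^\alpha<1$. Fix a closed ball $B_*$ centred at $y_0$ on which $y\ne0$ and $U>0$, hence $\nabla U\ne0$.

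\emph{Step 1. The operator.} For $y\in B_*$ put $\xi_0=\nabla U(y)$ and
\begin{gather*}
\mathcal R(y,\xi)=\frac{|\xi|^p-|\xi_0|^p}p-A_p(\xi_0)\cdot(\xi-\xi_0),\\
J(y)\xi=\frac\alpha{N-1}\big(((y-y_0)\cdot\xi)\,y_0-(y_0\cdot\xi)(y-y_0)\big).
\end{gather*}
The matrix $J$ is skew-symmetric, and $\sum_i\partial_iJ_{ij}=-\alpha y_{0,j}$. Therefore
\begin{equation}\label{skew}
\dv(J\nabla W)=-\alpha\,y_0\cdot\nabla W\quad\text{in }\mathcal D',\text{ for every }W\in C^1.
\end{equation}
The function $\mathcal R(y,\cdot)$ is convex and nonnegative, vanishes at $\xi_0$, and tends to infinity with $|\xi|$. Choose $d>0$ such that $\mathcal R(y,0)=|\xi_0|^p/p'\ge5d$ on $B_*$. Let $\psi_1$ be smooth and nondecreasing, with $\psi_1=0$ on $[0,d]$ and $\psi_1=1$ on $[2d,\infty)$. Let $\psi_2$ be smooth, with $\psi_2=1$ on $[0,3d]$ and $\psi_2=0$ on $[4d,\infty)$.

Let $q=p$ if $p>2$, and $q=3$ otherwise. For small $\delta,\rho>0$ and $y\in B_\rho(y_0)\subset B_*$, define
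\[
\mathcal A(y,\xi)=A_p(\xi_0)+\psi_1(\mathcal R)\big(A_p(\xi)-A_p(\xi_0)\big)+\psi_2(\mathcal R)\big(\delta A_q(\xi-\xi_0)+J(y)(\xi-\xi_0)\big).
\]
Set $\mathcal A(y,\xi)=-\mathcal A(-y,-\xi)$ for $y\in B_\rho(-y_0)$, and $\mathcal A(y,\cdot)=A_p$ for all other $y$.

Since $\nabla_\xi\mathcal R=A_p(\xi)-A_p(\xi_0)$, the $\xi$-derivative of the second term is symmetric and at least $\psi_1(\mathcal R)DA_p(\xi)$. We distinguish three regions.
\begin{itemize}
\item On $\{\mathcal R\le3d\}$, the symmetric part of $D_\xi\mathcal A$ is at least $\delta|\xi-\xi_0|^{q-2}$.
\item On $\{3d\le\mathcal R\le4d\}$, $DA_p$ is uniformly positive definite, and the derivative of the third term is $O(\delta+\rho)$.
\item On $\{\mathcal R\ge4d\}$, we have $\mathcal A=A_p$. This region contains fixed neighbourhoods of $\xi=0$ and of infinity.
\end{itemize}
So for small $\delta$ and $\rho$, the symmetric part of $D_\xi\mathcal A$ is positive definite for $\xi\notin\{0,\xi_0\}$. Hence $\mathcal A(y,\cdot)$ is strictly monotone. It is monotone along rays and equals $A_p$ near $0$ and near infinity, so it satisfies (\ref{A1}) with $a=0$. If $p>2$, the symmetric part is at least $c\min(|\xi|,|\xi-\xi_0|)^{p-2}$, and $|D_\xi\mathcal A|\le C|\xi|^{p-2}$. Integration along segments then gives (\ref{sm}).

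With $s=t-t_0$, all these properties are inherited by
\[
A(x,t,\xi)=s^{-(N+1)(p-1)\alpha}\mathcal A\big(s^{-\alpha}x,s^{(N+1)\alpha}\xi\big)\quad(s>0),\qquad A(x,t,\xi)=A_p(\xi)\quad(s\le0).
\]

\emph{Step 2. A second profile.} The function
\[
W(y)=\Big(\frac{q-2}q\Big(\frac\alpha\delta\Big)^{\frac1{q-1}}\big(\rho^{q'}-|y-y_0|^{q'}\big)^+\Big)^{\frac{q-1}{q-2}}
\]
is of class $C^1$ and solves $\delta A_q(\nabla W)=-\alpha(y-y_0)W$. With $\delta$ fixed, take $\rho$ so small that $W\le U/2$ and $\mathcal R(y,\xi_0\pm\nabla W)\le d$ on $B_\rho(y_0)$. Put
\[
V(y)=U(y)+W(y)-W(-y),\qquad Z_0=J\nabla W+\alpha y_0W.
\]
Then $V\ge0$ and $\int V=1$. By (\ref{skew}), $\dv Z_0=0$. The definition of $\mathcal A$ gives
\[
\mathcal A(y,\nabla U)+\alpha yU=0,\qquad\mathcal A(y,\nabla V)+\alpha yV=Z_0(y)+Z_0(-y).
\]
Thus, for $P\in\{U,V\}$, the field $Z=\mathcal A(y,\nabla P)+\alpha yP$ is divergence free and compactly supported in $\{P>0\}$. It follows that
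\[
w_P(x,t)=s^{-N\alpha}P(s^{-\alpha}x)
\]
is a $C^1$ weak solution of $w_t-\dv A(\nabla w)=0$ for $s>0$. We set $w_P=0$ for $s\le0$.

\emph{Step 3. Both solutions are renormalized.} On $\partial B_1\times(0,T)$, $w_U$ and $w_V$ equal the same function $\omega(t)$. By the explicit form of $U$, $\omega$ is Lipschitz. Put $u=w_P-\omega$ and $f=-\omega'$, and use the decomposition $(f,0,0)$.

For $0\le k<k'$, change variables to $y=s^{-\alpha}x$ and integrate first in $s$. Over $\R^N\times(t_0,\infty)$ this gives
\begin{align*}
\int_{\{k<w_P<k'\}}A(\nabla w_P)\cdot\nabla w_P&=\frac{k'-k}{N\alpha}\int_{\{P>0\}}\frac{\mathcal A(y,\nabla P)\cdot\nabla P}P\,dy\\
&=\frac{k'-k}{N\alpha}\int_{\{P>0\}}\big(Z\cdot\nabla\log P-\alpha y\cdot\nabla P\big)dy=k'-k.
\end{align*}
Since $\omega$ is bounded, $T_k(u)\in X$. Clearly $u\in L^\infty(0,T;L^1(\Omega))$. The sets $\{w_P>m\}$ shrink to $(0,t_0)$, because $P$ and $|y|^NP$ are bounded. The identity above therefore gives (ii) with $\mu_s^+=\delta_{(0,t_0)}$. It holds with $\mu_s^-=0$ because $u$ is bounded below.

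Identity (\ref{ren}) holds for $t>t_0$ by the classical chain rule, and $u=0$ for $t<t_0$. No term arises at $t=t_0$, since $\ov b$ is bounded and $u(t)\to0$ a.e.\ as $t\downarrow t_0$. Hence $w_U-\omega$ and $w_V-\omega$ are two distinct R-solutions.
\end{proof}

\begin{remark}\label{rems}
(i) Some condition at the boundary is needed in Theorem \ref{main}. Let $N\ge2$, $\Omega=B_1\setminus\{0\}$ and $A(\xi)=\xi$. Let $u_n$ be the Dirichlet heat kernel of $B_1$ with pole $(x_n,t_0)$, where $0\ne x_n\to0$. Then (\ref{weak}) holds with $\mu=0$ and $u_0=0$. The limit is the kernel with pole $(0,t_0)$, which violates condition (ii) of Definition \ref{def}.

(ii) The truncations need not converge strongly in Corollary \ref{cor}. Take $u_{0,n}=0$ and $\mu_n=\delta_{y_n}-\delta_y$, with $y_n\to y$ in $Q$ and $y_n\ne y$. By (\ref{energy}), the only R-solution with zero data is $0$, so $u_n\to0$ in $L^1(Q)$. Applied to $u_n$, (\ref{energy}) gives $\liminf\int_QA(\nabla u_n)\cdot\nabla T_k(u_n)\ge2k$.
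\end{remark}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{chain}]
It suffices to prove the upper bound, since the lower one follows on replacing $b$ by $-b$. We may assume that $b\in C^1$. We may also assume that $y\in C_c^\infty(\Omega)$. Indeed, replacing $y$ by $y'$ and $\gamma$ by $\gamma+(y-y')\delta_0$ changes the asserted inequality by a measure of mass at most $C\|b\|_\infty\|y-y'\|_1$.

The function $\hat w=w+y\one_{\{t<0\}}$ satisfies $\hat w_t-\dv G=f+\gamma$. Denote by a superscript $\varepsilon$ the mollification in $t$ alone. For every $t<T-\varepsilon$ we have $\hat w^\varepsilon(t),\hat w_t^\varepsilon(t)\in W_0^{1,p}(\Omega)$ and
\[
\hat w^\varepsilon_t(t)-\dv G^\varepsilon(t)-f^\varepsilon(t)=(\gamma^+)^\varepsilon(t)-(\gamma^-)^\varepsilon(t)\quad\text{in }\mathcal D'(\Omega),
\]
where $(\gamma^\pm)^\varepsilon(t)\in\M_b^+(\Omega)$.

Let $\varphi\ge0$ belong to $C_c^\infty(\Qt)$, or to $C_c^\infty(\Pi)$ if $b(0)=0$. Choose $\omega_i\in C_c^\infty(\Omega)$ converging to $\hat w^\varepsilon(t)$ in $W_0^{1,p}(\Omega)$ and a.e. In both cases $b(\omega_i)\varphi(t)\in C_c^1(\Omega)$, so it can be used as a test function. Letting $i\to\infty$, we get at time $t$
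\[
\int_\Omega\Big((\ov b(\hat w^\varepsilon))_t\varphi+G^\varepsilon\cdot\nabla(b(\hat w^\varepsilon)\varphi)-f^\varepsilon b(\hat w^\varepsilon)\varphi\Big)\le(\sup b)\int_\Omega\varphi\,d(\gamma^+)^\varepsilon-(\inf b)\int_\Omega\varphi\,d(\gamma^-)^\varepsilon.
\]
Integrate in $t$, move the time derivative onto $\varphi$, and let $\varepsilon\to0$. Locally in time, $\hat w^\varepsilon\to\hat w$ in $L^p(W_0^{1,p})$, $G^\varepsilon\to G$ in $L^{p'}$, and $f^\varepsilon\to f$ in $L^1$. The result follows, because $(\ov b(\hat w))_t=(\ov b(w))_t-\ov b(y)\delta_0$.
\end{proof}

\end{document}
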